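\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for NLS with partial off-axis variations]{The optimal power and the critical mass for nonlinear Schr\"odinger equations with partial off-axis variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i(1-\eps^2\Delta_y)\partial_tu+\Delta u+|u|^{2\sigma}u=0$ on $\R^{d-k}_x\times\R^k_y$, with $d>k\ge1$ and $\sigma\le 2/(d-2)_+$. Antonelli, Arbunich and Sparber proved that it is globally well-posed if $\sigma<2/(d-k)$. We show that this bound is optimal in every dimension: at $\sigma=2/(d-k)$ there are smooth, compactly supported data which blow up in finite time. The same holds for all larger $H^1$-subcritical powers if $d\ge3$. At the critical power we prove global well-posedness in $H^1$ below an explicit mass, which is sharp for $k=1$. In particular, one off-axis direction does not prevent collapse for the cubic equation in three dimensions. This settles the remaining physical case of a problem of Dumas, Lannes and Szeftel.
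\end{abstract}

\subjclass[2020]{35Q55, 35B44}
\keywords{Nonlinear Schr\"odinger equation, partial off-axis variation, finite-time blow-up, critical mass, local smoothing}

\maketitle

\section{Introduction}\label{sec:intro}

The self-focusing of a laser beam is commonly modeled by the {\it nonlinear Schr\"odinger equation} (NLS)
\[
i\partial_tu+\Delta u+|u|^{2\sigma}u=0,\qquad t\in\R,\ {\bf x}\in\R^d .
\]
Its $H^1$-solutions are global if $\sigma<\frac2d$. For $\sigma=\frac2d$ they are global below the mass of the ground state \cite{We}, while for $\frac2d\le\sigma<\frac{2}{(d-2)_+}$ all solutions of negative energy and finite variance blow up in finite time \cite{Gl}.

Real beams do not collapse in this way. This led Dumas, Lannes and Szeftel \cite{DLS} to derive more accurate models from Maxwell's equations. One of them retains the {\it off-axis variation of the group velocity} in $k$ directions. Writing ${\bf x}=(x,y)\in\R^{d-k}\times\R^k$, it reads
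\begin{equation}\label{NLS}
\left\{
\begin{array}{l}
iP_\eps\partial_tu+\Delta u+|u|^{2\sigma}u=0,\qquad P_\eps=1-\eps^2\Delta_y,\\
u(0,{\bf x})=u_0({\bf x}),
\end{array}
\right.
\end{equation}
with $\eps>0$. The formally conserved mass and energy are
\[
M(u)=\|u\|_{L^2}^2+\eps^2\|\nabla_yu\|_{L^2}^2,\qquad
E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1{2\sigma+2}\|u\|_{L^{2\sigma+2}}^{2\sigma+2}.
\]
If $k=d$, the mass controls the $H^1$-norm. Open Problem 4 of \cite{DLS} asks, for $\sigma=1$, whether a {\it partial} off-axis variation also prevents blow-up. Throughout the paper we assume
\begin{equation}\label{range}
d>k\ge1,\qquad 0<\sigma<\infty,\qquad (d-2)\sigma\le2 .
\end{equation}

In this range, the main theorem of Antonelli, Arbunich and Sparber \cite[Theorem 1.1]{AAS} states that \eqref{NLS} is globally well-posed in $X=L^2(\R^{d-k}_x;H^1(\R^k_y))$ if $\sigma<\frac2{d-k}$. This condition is automatic for $k>2$. For $k\le 2$ and the {\it critical power} $\sigma=\frac2{d-k}$, they obtain a maximal solution in $X$, which is global for sufficiently small data \cite[Theorem 1.2]{AAS}. The cubic equation with $d=3$, $k=1$ is critical, so the question of \cite{DLS} was left undecided there. For $d=2$, $k=1$, Arbunich, Klein and Sparber \cite{AKS} found numerical evidence of blow-up as soon as $\sigma\ge2$. Ground states and their stability were studied by Albert and Arbunich \cite{AA}. To our knowledge, no solution of \eqref{NLS} with $k\ge1$ has been proved to blow up.

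We shall see that \eqref{NLS} is locally well-posed in $H^1(\R^d)$. A solution is said to {\it blow up in finite time} if its forward lifespan $T_+$ is finite, in which case $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_+$. Our first result is a converse to the theorem of \cite{AAS}.

\begin{theorem}[Optimal power]\label{thm:power}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] If $\sigma<\frac2{d-k}$, every $H^1$-solution of \eqref{NLS} is global and bounded in $H^1$.
\item[(ii)] If
\begin{equation}\label{brange}
\sigma=\frac2{d-k}\qquad\text{or}\qquad\frac2{d-k}<\sigma<2,
\end{equation}
there is $u_0\in C_c^\infty(\R^d)$ whose solution blows up in finite time.
\item[(iii)] If $\sigma=\frac2{d-k}$ and $u$ blows up in finite time, then $u(t)$ has no limit in $X$ as $t\to T_+$. Hence the maximal solution in $X$ also ends at $T_+$.
\end{itemize}
\end{theorem}

Thus global well-posedness in $X$ fails at the endpoint excluded in \cite{AAS}, for $k=1,2$ and all $d>k$. For $d\ge4$, and for $d=3$ unless $(k,\sigma)=(1,2)$, the theorem says that {\it all $H^1$-solutions are global if and only if $\sigma<\frac2{d-k}$}. The case $(d,k,\sigma)=(3,1,1)$ answers the question of \cite{DLS} in the negative. The case $(2,1,2)$ confirms the onset of blow-up observed in \cite{AKS}. Part (i) is a simple complement to \cite{AAS}, where $H^1$-regularity is propagated under the stronger assumption $P_\eps^{1/2}u_0\in H^1$.

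At the critical power we also determine how large the data may be. Let $\sigma=\frac2{d-k}$. For $k=1$, let $Q\in H^1(\R^d)$ be the positive radial solution of $\Delta Q-Q+Q^{2\sigma+1}=0$. For $k=2$, let $W\in\dot H^1(\R^d)$ be a positive radial solution of $\Delta W+W^{2\sigma+1}=0$. Put
\[
M_*=2\eps\|Q\|_{L^2}^2\quad\text{if }k=1,\qquad
M_*=\frac2d\,\eps^2\|\nabla W\|_{L^2}^2\quad\text{if }k=2 .
\]

\begin{theorem}[Critical mass]\label{thm:mass}
Let $k\in\{1,2\}$, $d>k$ and $\sigma=\frac2{d-k}$. If $u_0\in H^1(\R^d)$ and $M(u_0)<M_*$, the solution of \eqref{NLS} is global and bounded in $H^1$. If $k=1$, then for every $m>M_*$ there is $u_0\in C_c^\infty(\R^d)$ with $M(u_0)<m$ whose solution blows up in finite time.
\end{theorem}

Both blow-up statements follow from one criterion. Note that \eqref{range} and \eqref{brange} force $k\le2$, and that the second alternative in \eqref{brange} forces $k=1$ and $d\ge3$. We call $f$ {\it symmetric} if it depends on $x$ only through $|x|$ and if, in the case $k=2$, it also satisfies
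\begin{equation}\label{equi}
f(x,R_\vartheta y)=e^{i\vartheta}f(x,y)\quad\text{for all }\vartheta\in\R,
\end{equation}
where $R_\vartheta$ is the rotation by the angle $\vartheta$. For $k=1$ there is no condition in $y$. At the critical power, let $M_\sharp$ be the infimum of the masses of symmetric $H^1$-functions with negative energy. We shall see that $M_\sharp=M_*$ if $k=1$.

\begin{theorem}[Blow-up criterion]\label{thm:blow}
Assume \eqref{range} and \eqref{brange}. Let $u_0\in H^1(\R^d)$ be symmetric, with $E(u_0)<0$ and $|x|u_0\in L^2(\R_x^{d-k};H^2(\R^k_y))$. If $d-k=1$, assume also that $M(u_0)\le M_\sharp+\alpha\eps^k$, where $\alpha>0$ is a small absolute constant. Then the solution of \eqref{NLS} blows up in finite time.
\end{theorem}

\begin{remark}
Within \eqref{range}, the existence of blow-up remains undecided only for $d=2$, $\sigma>2$, and for $(d,k,\sigma)=(3,1,2)$. We also do not treat data of mass exactly $M_*$, and we do not know whether $M_*$ is sharp for $k=2$.
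\end{remark}

Let us explain the difficulty. After a Fourier transform in $y$, equation \eqref{NLS} is a system of Schr\"odinger equations in $x$ with the different masses $1+\eps^2|\eta|^2$, and for such systems Glassey's identity fails. For a quadratic system of two equations without mass resonance, radial blow-up was proved in supercritical dimensions in \cite{IKN}. In the critical dimension, \cite{IKN} left the possibility of growth in infinite time, which was excluded only recently by Nguyen and Dinh \cite{ND}. These arguments bound a localized virial by the conserved mass and the kinetic energy. In our case the masses are unbounded, and the virial
\[
J(u)=\im\langle x\cdot\nabla_xu,P_\eps u\rangle
\]
contains two $y$-derivatives. No conservation law controls them.

We therefore work with the variance $V(u)=\||x|P_\eps u\|_{L^2}^2$. Formally,
\[
\frac{d}{dt}V=4J+O\big(\sup_{\bf x}|x|^2|u|^{2\sigma}\big),
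\]
and $J$ decreases at least linearly if the energy is negative. The error term cannot be bounded by the $H^1$-norm at a fixed time. Our main tool is a linear estimate, Proposition \ref{prop:key}, which bounds its time integral in terms of $V$ and the mass, no matter how strongly $u$ concentrates at $x=0$. At the critical power this gives $V(t)\le C(1+t)-ct^2$. Space-time estimates away from the origin play an important role for the radial NLS in \cite{KTV}, and Liu \cite{Liu} recently used an exterior Strichartz estimate to control time-integrated virial errors for the classical NLS.

Section \ref{sec:not} fixes the notation and Section \ref{sec:disp} contains the linear estimate. The $H^1$-theory and the global existence statements are in Section \ref{sec:CP}. Blow-up is proved in Section \ref{sec:blow}.

\section{Notation and preliminary estimates}\label{sec:not}

The substitution $u(t,{\bf x})=\eps^{-1/\sigma}U(t/\eps^2,{\bf x}/\eps)$ reduces \eqref{NLS} to the case $\eps=1$. It preserves the sign of the energy and, at the critical power, scales the mass by $\eps^k$. From now on $\eps=1$ and $P=1-\Delta_y$, so that $M(f)=\|f\|_X^2=\|P^{1/2}f\|_{L^2}^2$. Inner products are linear in the first argument. We set
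\[
n=d-k,\qquad g(u)=|u|^{2\sigma}u,\qquad \rho=2\sigma+2,\qquad \delta=\frac{n\sigma}\rho,\qquad\gamma=\frac2\delta .
\]
By \eqref{range} we have $1-\delta\ge k\sigma/\rho>0$, and so $H^{1-\delta}(\R^k)\hookrightarrow L^\rho(\R^k)$. Minkowski's inequality, the embedding $\dot H^\delta(\R^n)\hookrightarrow L^\rho(\R^n)$ and H\"older's inequality in frequency then give
\begin{equation}\label{GN}
\|f\|_{L^\rho}\lesssim\|f\|_{L^\rho_xH^{1-\delta}_y}\lesssim\|f\|_X^{1-\delta}\|\nabla_xf\|_{L^2}^\delta .
\end{equation}

We use the Strichartz estimates of \cite[Proposition 3.4]{AAS} and the dual of the homogeneous one. In terms of $u$, they state that solutions of $iP\partial_tu+\Delta u=h$ satisfy
\[
\|u\|_{L^\infty_tX}+\|u\|_{L^\gamma_tL^\rho_xH_y^{1-\delta}}\lesssim\|u(0)\|_X+\|h\|_{L^{\gamma'}_tL_x^{\rho'}H_y^{\delta-1}}.
\]
By the first inequality in \eqref{GN} and its dual,
\begin{equation}\label{Str}
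\|u\|_{L^\infty_tX}+\|u\|_{L^\gamma_tL^\rho}\lesssim\|u(0)\|_X+\|h\|_{L^{\gamma'}_tL^{\rho'}} .
\end{equation}

If $f,\nabla_xf\in L^2$ and $f$ is radial in $x$ (even, if $n=1$), then integrating $\partial_r\|f\|^2_{L^2_y}$ from $|x|$ to infinity gives a form of Strauss' radial lemma:
\begin{equation}\label{rad}
|x|^j\|f(x,\cdot)\|_{L^2_y}^2\lesssim\big\||x|^{j-n+1}f\big\|_{L^2}\|\nabla_xf\|_{L^2},\qquad j\ge0 .
\end{equation}

Let $\tilde f(x,\eta)$ be the Fourier transform in $y$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. For $\mu\in\{1,2,4,\dots\}$, define $f_\mu$ by restricting $\tilde f$ to $\{\mu\le\langle\eta\rangle<2\mu\}$. The quantity we shall control is
\[
\Gamma(f)=\sup_\mu\,\sup_{x\ne0}\,|x|^{n/2}\|P^{1/2}f_\mu(x,\cdot)\|_{L^2_y}.
\]

\begin{lemma}\label{lem:point}
If $k\in\{1,2\}$ and $f$ is symmetric, then $\big\||x|^{n/2}f\big\|_{L^\infty}\lesssim\Gamma(f)$.
\end{lemma}

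\begin{proof}
By Cauchy--Schwarz in $\eta$, we have $|x|^{n/2}|f_\mu|\lesssim\mu^{k/2-1}\Gamma(f)$. This is summable in $\mu$ if $k=1$. If $k=2$, then by \eqref{equi} Fourier inversion in $y$ is a Hankel transform with kernel $J_1(|y||\eta|)$, and the Bessel function satisfies $|J_1(s)|\lesssim\min\{s,s^{-1/2}\}$. For $\mu\ge2$ we thus gain the summable factor $\min\{\mu|y|,(\mu|y|)^{-1/2}\}$.
\end{proof}

This lemma is the only reason for assuming \eqref{equi}. It is a variant of the familiar fact that equivariant functions in $\dot H^1(\R^2)$ are bounded.

\section{Weighted dispersive estimates with partial off-axis variation}\label{sec:disp}

\subsection{An estimate on the half-line}

In this subsection, functions of $r\in\R$ take values in $L^2(\R^k_\eta)$, and $D=-i\partial_r$. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\|\cdot\|_>$ for that of $L^2(\frac18,\infty)$. Fix $\psi\in C_c^\infty(\frac12,4)$ with $0\le\psi\le1$ and $\psi=1$ on $[1,2]$. The next lemma requires no boundary condition and no information about small $r$.

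\begin{lemma}\label{lem:half}
Let $I$ be a compact interval and let $B=B(\eta)$ be measurable with $\frac14\le B\le1$. Suppose that $z\in C(I;H^1(\frac18,\infty))$ solves $i\partial_tz+B\partial_r^2z=q$, where $rq\in L^\infty(I;L^2(\frac18,\infty))$. Put
\[
\mathcal R=\sum_{t\in\partial I}\|z(t)\|_>^2+\int_I\|z/r\|_>\big(\|z/r\|_>+\|rq\|_>\big)\,dt .
\]
Then, for every $L>0$, the function $Z={\bf 1}_{|D|>L}(\psi z)$ satisfies
\[
\int_I\|Z(t)\|_{L^\infty_r}^4\,dt\le C\,\mathcal R\,\sup_{t\in I}\|Z(t)\|^2
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Step 1 (Local smoothing): Choose a smooth nondecreasing function $\chi$ with $\chi=0$ for $r\le\frac14$ and $\chi=1$ for $r\ge8$, such that $\chi_1=\sqrt{\chi\chi'}$ is smooth on $\R$ and positive on $(\frac14,8)$. Let $\chi_0$ be a smooth cutoff equal to $0$ for $r\le\frac18$ and to $1$ for $r\ge\frac14$, and set $\zeta=\chi_0z/r$. We have
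\[
(i\partial_t+B\partial_r^2)(\chi z)=2iBD(\chi'z)+\chi q-B\chi''z .
\]
With $s(\xi)=\xi/\langle\xi\rangle$ and $\ell(\xi)=\xi^2/\langle\xi\rangle$, it follows that
\begin{equation}\label{comm}
\frac d{dt}\langle s(D)\chi z,\chi z\rangle=4\re\langle B\chi'z,\ell(D)\chi z\rangle+2\im\langle\chi q-B\chi''z,s(D)\chi z\rangle .
\end{equation}
Since $s(D)\chi z=rs(D)\chi\zeta-is'(D)\chi\zeta$, the last term is $O(\|\zeta\|(\|\zeta\|+\|rq\|_>))$.

The commutator of $\ell(D)$ with a smooth function whose derivatives of all positive orders are bounded is bounded on $L^2$. We apply this to $r\chi$ and to $r\chi_1$, and obtain
\begin{align*}
\re\langle Br\chi'\zeta,\ell(D)r\chi\zeta\rangle&=\langle Br\chi_1\zeta,\ell(D)r\chi_1\zeta\rangle+O(\|\zeta\|^2)\\
&\ge\tfrac14\|\chi_1z\|_{H^{1/2}}^2-C\|\zeta\|^2 .
\end{align*}
Integration of \eqref{comm} now gives
\begin{equation}\label{LS}
\int_I\|\psi'z\|_{H^{1/2}}^2\,dt\lesssim\int_I\|\chi_1z\|_{H^{1/2}}^2\,dt\lesssim\mathcal R .
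\end{equation}

Step 2 (Strichartz estimate): The function $Z$ solves
\[
(i\partial_t+B\partial_r^2)Z={\bf 1}_{|D|>L}(\partial_rf_1+f_2),\qquad f_1=2B\psi'z,\quad f_2=\psi q-B\psi''z .
\]
By \eqref{LS} and $\|Z\|\lesssim\|z/r\|_>$,
\begin{equation}\label{f12}
\int_I\big(\|f_1\|_{H^{1/2}}^2+\|Z\|\,\|f_2\|\big)\,dt\lesssim\mathcal R .
\end{equation}
We recall the dual Kato smoothing estimate, cf. \cite{KPV}. Fix $\eta$. If $f(t,r)$ is scalar and supported in $\frac12\le r\le4$, with space-time Fourier transform $\hat f$, then
\begin{align*}
\Big\|\int e^{-itB\partial_r^2}\partial_rf(t)\,dt\Big\|^2&\lesssim\int\xi^2|\hat f(-B\xi^2,\xi)|^2\,d\xi\\
&\lesssim\int\sup_\xi|\xi||\hat f(\tau,\xi)|^2\,d\tau\lesssim\|f\|_{L^2_tH^{1/2}}^2 .
\end{align*}
The last inequality holds because $\hat f$ equals its convolution in $\xi$ with a fixed Schwartz function. Integration in $\eta$ gives the same bound for vector-valued $f$. The free estimate $\|e^{itB\partial_r^2}f\|_{L^4_tL^\infty_r}\lesssim\|f\|$ extends to vector-valued $f$ by Minkowski's inequality.

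We combine these two bounds with the Christ--Kiselev lemma \cite{CK}, by which an integral operator that is bounded from $L^2_t$ to $L^4_t$ remains so when restricted to earlier times. For $I'=[t',t'']\subset I$, put $\mathcal D(I')=\|f_1\|_{L^2(I';H^{1/2})}+\|f_2\|_{L^1(I';L^2)}$. Duhamel's formula yields
\begin{equation}\label{short}
\begin{aligned}
\|Z\|_{L^4(I';L^\infty)}&\le C_0\big(\|Z(t')\|+\mathcal D(I')\big),\\
\sup_{t\in I'}\big|\|Z(t)\|-\|Z(t')\|\big|&\le C_0\mathcal D(I').
\end{aligned}
\end{equation}
The constant does not depend on $L$, since ${\bf 1}_{|D|>L}$ is a contraction on $L^2$ which commutes with the free flow.

Step 3 (Stopping times): Fix $\nu>0$ and let $t_0=\min I$. Given $t_j$, set $c_j=\|Z(t_j)\|+\nu$. Let $t_{j+1}$ be the first time with $C_0\mathcal D([t_j,t_{j+1}])=c_j/2$, or $\max I$ if there is none. As $c_j\ge\nu$, this divides $I$ into finitely many intervals $I_j$. By \eqref{short}, we have $\|Z\|_{L^4(I_j;L^\infty)}\lesssim c_j$, and $c_j\le2(\|Z(t)\|+\nu)$ for $t\in I_j$.

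On each interval but the last, one of the two terms of $\mathcal D(I_j)$ is at least $c_j/(4C_0)$. Hence
\[
c_j^2\lesssim\int_{I_j}\big(\|f_1\|_{H^{1/2}}^2+(\|Z\|+\nu)\|f_2\|\big)\,dt .
\]
On the last interval, $c_j\le2(\|z(\max I)\|_>+\nu)$. Thus \eqref{f12} gives $\sum_jc_j^2\lesssim\mathcal R+o(1)$ as $\nu\to0$. Since $\int_I\|Z\|^4_{L^\infty}\,dt\lesssim\max_jc_j^2\,\sum_jc_j^2$, the lemma follows.
\end{proof}

\subsection{The weighted estimate}

We now sum over all dyadic distances from $\{x=0\}$ and all $y$-frequencies. Recall that $V(f)=\||x|Pf\|_{L^2}^2$. We say that $f\in X$ is of {\it type} $(\kappa,K)$ if
\[
P^{1/2}f=v_1+v_2,\qquad\|x\cdot\nabla_xv_1\|_{L^2}\le K,\qquad\|v_2\|_{L^2}\le\kappa .
\]
In particular, every $f$ with $M(f)\le m$ is of type $(\sqrt m,0)$.

\begin{proposition}\label{prop:key}
Let $u$ be radial in $x$, with $u,\nabla_xu\in C([0,T];X)$. Suppose that $iP\partial_tu+\Delta u=h$ for $x\ne0$, where $|x|^2h\in L^\infty([0,T];X)$. Suppose also that, for all $t$, $M(u(t))\le m$ and $u(t)$ is of type $(\kappa,K)$, with $\kappa>0$. Then
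\[
\int_0^T\Gamma(u)^4\,dt\le C\kappa^2\Big(V(u(0))+V(u(T))+\sqrt m\int_0^T\big\||x|^2h\big\|_X\,dt\Big)+C'T,
\]
where $C=C(n)$ and $C'=C'(n,m,\kappa,K)$.
\end{proposition}

\begin{proof}
With $r=|x|$ and $p=\langle\eta\rangle^2$, let
\[
z(t,r,\eta)=r^{\frac{n-1}2}e^{it|\eta|^2/p}p^{1/2}\tilde u(t,r,\eta).
\]
For $r>0$ this function solves
\[
ip\,\partial_tz+\partial_r^2z=q,\qquad q=\frac{(n-1)(n-3)}{4r^2}z+r^{\frac{n-1}2}e^{it|\eta|^2/p}p^{1/2}\tilde h .
\]
In $L^2(dr\,d\eta)$ we have $\|z\|\lesssim\sqrt m$ and $\|r^2q\|\lesssim\sqrt m+\||x|^2h\|_X$. For $\lambda\in2^\Z$, set
\[
z_{\lambda\mu}(t,r)=\lambda^{1/2}z_\mu(\lambda^2\mu^2t,\lambda r),\qquad0\le t\le T/(\lambda\mu)^2 .
\]
Lemma \ref{lem:half} applies to $z_{\lambda\mu}$, with $B=\mu^2/p$ on its support and with right-hand side $B\lambda^{5/2}q_\mu(\lambda^2\mu^2t,\lambda r)$. Denote the corresponding objects by $Z_{\lambda\mu}$ and $\mathcal R_{\lambda\mu}$, and put $w_\lambda(r)=(\lambda/r){\bf 1}_{r>\lambda/8}$. Undoing the scaling, we find
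\begin{align*}
\lambda^2\mu^2\mathcal R_{\lambda\mu}\le{}&\sum_{t\in\{0,T\}}\|w_\lambda\,r\mu z_\mu(t)\|^2\\
&+\int_0^T\|w_\lambda z_\mu\|\big(\|w_\lambda z_\mu\|+\|w_\lambda r^2q_\mu\|\big)\,dt .
\end{align*}
Since $\sum_\lambda w_\lambda^2\lesssim1$, the Cauchy--Schwarz inequality in $(\lambda,\mu)$ gives
\begin{equation}\label{sumR}
\sum_{\lambda,\mu}\lambda^2\mu^2\mathcal R_{\lambda\mu}\lesssim V(u(0))+V(u(T))+mT+\sqrt m\int_0^T\big\||x|^2h\big\|_X\,dt .
\end{equation}

By averaging over $O(n)$, we may take the functions $v_1,v_2$ in the decomposition of $P^{1/2}u(t)$ to be radial in $x$. Since $r\partial_r$ commutes with dilations, we obtain
\[
\|Z_{\lambda\mu}(t)\|\lesssim\kappa+L^{-1}(K+\kappa+\sqrt m).
\]
Choose $L=(K+\kappa+\sqrt m)/\kappa$. Bernstein's inequality bounds $\psi z_{\lambda\mu}-Z_{\lambda\mu}$ in $L^\infty_r$ by $C\sqrt{Lm}$. As $\psi=1$ on $[1,2]$,
\[
\Gamma(u(t))^4\lesssim L^2m^2+\sum_{\lambda,\mu}\big\|Z_{\lambda\mu}\big(t/(\lambda\mu)^2\big)\big\|_{L^\infty_r}^4 .
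\]
By Lemma \ref{lem:half}, the time integral of the last sum is at most $C\kappa^2\sum\lambda^2\mu^2\mathcal R_{\lambda\mu}$. Now use \eqref{sumR}.
\end{proof}

\section{The Cauchy problem in the energy space}\label{sec:CP}

\subsection{Local well-posedness}

We treat \eqref{NLS} together with a family of regularizations. In $\R^n$ and in $\R^k$, fix a radial Schwartz function $\varphi\ge0$ with integral one and compactly supported Fourier transform. Let $\varphi_a$ be its $L^1$-normalized dilate of width $a$, with $\varphi_0$ the Dirac mass. For $a,b\in[0,1]$, let $\Pi=\Pi_{a,b}$ be the convolution with $\varphi_a(x)\varphi_b(y)$. It is a contraction on $L^\rho$, $L^{\rho'}$, $X$ and $H^1$, and on these spaces it is strongly continuous in $(a,b)$. Consider
\begin{equation}\label{reg}
iP\partial_tu+\Delta u+\Pi g(\Pi u)=0,\qquad E_\Pi(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1\rho\|\Pi u\|_{L^\rho}^\rho .
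\end{equation}
For $a=b=0$ this is \eqref{NLS}. Note that $E\le E_\Pi$.

\begin{proposition}\label{prop:LWP}
For every $A>0$ there is $T=T(A)>0$, independent of $a,b$, with the following property. If $\|u_0\|_{H^1}\le A$, then \eqref{reg} has a unique solution $u\in C([-T,T];H^1)$ with $u(0)=u_0$. It conserves $M$ and $E_\Pi$, and it depends continuously in this space on $(a,b,u_0)$.
\end{proposition}

\begin{proof}
We adapt the energy method of \cite[Section 3.3]{Cz}, with $X$ in the role of $L^2$.

Step 1 (Uniform bounds): If $a,b>0$, the nonlinearity is Lipschitz from bounded sets of $H^1$ to every $H^s$. Hence there is a local solution, which continues as long as it stays bounded in $H^1$. The conservation laws follow by differentiation for smooth data, and then by density. While $\|u\|_{H^1}\le2A$, the equation gives $\|P\partial_tu\|_{H^{-1}}\le C(A)$, and so
\begin{equation}\label{hold}
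\|u(t)-u(t')\|_X^2=\langle P(u(t)-u(t')),u(t)-u(t')\rangle\le C(A)|t-t'| .
\end{equation}
By \eqref{GN}, $\|u(t)-u_0\|_{L^\rho}\le C(A)|t|^{(1-\delta)/2}$. The conservation laws then imply
\[
\|u(t)\|_{H^1}^2\le2A^2+C(A)|t|^{(1-\delta)/2}.
\]
Thus $\|u(t)\|_{H^1}\le2A$ for $|t|\le T(A)$.

Step 2 (Stability): Let $u_j,u$ be distributional solutions on a compact interval $I\ni0$, continuous in $X$ and bounded in $H^1$ by $A'$. Assume that $(a_j,b_j)\to(a,b)$ and $u_j(0)\to u(0)$ in $X$. By dominated convergence, $\Pi_jg(\Pi_ju)\to\Pi g(\Pi u)$ in $L^{\gamma'}_tL^{\rho'}$. So \eqref{Str} and H\"older's inequality give
\[
\|u_j-u\|_{L^\infty_tX}+\|u_j-u\|_{L^\gamma_tL^\rho}\le o(1)+C(A')|I|^{1-\delta}\|u_j-u\|_{L^\gamma_tL^\rho}.
\]
After subdividing $I$, we get $u_j\to u$ in $L^\infty_tX$, and in $L^\infty_tL^\rho$ by \eqref{GN}. In particular, solutions in this class are unique.

Step 3 (Passage to the limit): Given any $(a,b)$, take positive $(a_j,b_j)\to(a,b)$ and the solutions $u_j$ of Step 1. By \eqref{hold}, a subsequence converges weakly in $H^1$, for each $t$, to some $u\in L^\infty_tH^1\cap C_tX$. Rellich's theorem gives $\Pi_ju_j(t)\to\Pi u(t)$ in $L^{2\sigma+1}_{\rm loc}$. Hence the nonlinear terms converge weakly in $L^{\rho'}$, and $u$ solves \eqref{reg}.

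By Step 2 and weak lower semicontinuity, $M$ is conserved and $E_\Pi(u(t))\le E_\Pi(u_0)$. By uniqueness, we can restart the construction at any time and run it in both directions. So $E_\Pi$ is conserved. Consequently $\|u(t)\|_{H^1}$ is continuous, and $u\in C_tH^1$.

Finally, suppose that parameters and data converge, the latter in $H^1$, and let $t_j\to t$. Step 2 and the conservation of energy give $\|u_j(t_j)\|_{H^1}\to\|u(t)\|_{H^1}$. Together with weak convergence, this proves continuous dependence.
\end{proof}

Iterating the proposition, we obtain maximal solutions, with $\|\nabla u(t)\|_{L^2}\to\infty$ at any finite endpoint. We also obtain the following fact.
\begin{equation}\label{lsc}
\parbox{0.85\textwidth}{If the solution of \eqref{NLS} exists on $[0,T]$, then for all small $b>0$ so does the solution of \eqref{reg} with $\Pi=\Pi_{0,b}$ and initial datum $\Pi u_0$.}
\end{equation}

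\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm:power} (i) and (iii)]
By \eqref{GN}, $\|u\|_{L^\rho}^\rho\le C(M)\|\nabla u\|_{L^2}^{n\sigma}$. If $n\sigma<2$, the conservation laws therefore bound the $H^1$-norm. This is (i).

For (iii) we argue in the spirit of \cite{MT}. Let $n\sigma=2$ and suppose that $u(t)$ converges in $X$ as $t\to T_+$. Given $\nu>0$, there is $\phi\in H^1$ with $\|u(t)-\phi\|_X\le\nu$ for $t$ close to $T_+$. Then \eqref{GN} gives
\[
\|u(t)\|_{L^\rho}^\rho\le C(\phi)+C\nu^{2\sigma}\|\nabla u(t)\|_{L^2}^2 .
\]
For small $\nu$, the energy bounds $\|\nabla u(t)\|_{L^2}$, which is a contradiction. Moreover, by \eqref{GN}, $u$ lies in the uniqueness class $C_tX\cap L^\gamma_tL^\rho_xH^{1-\delta}_y$ of \cite[Proposition 5.1]{AAS} on compact subintervals of $[0,T_+)$. So it coincides with the solution constructed there.
\end{proof}

Now let $\sigma=2/n$ and $k\in\{1,2\}$. Put $M_0(f)=M(f)$ if $k=1$ and $M_0(f)=\|\nabla_yf\|_{L^2}^2$ if $k=2$. The following is an anisotropic form of Weinstein's inequality \cite{We}.

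\begin{lemma}\label{lem:sharp}
For all $f\in H^1(\R^d)$,
\[
\frac1{\sigma+1}\|f\|_{L^\rho}^\rho\le\Big(\frac{M_0(f)}{M_*}\Big)^\sigma\|\nabla_xf\|_{L^2}^2 .
\]
If $k=1$, then $M(Q)=M_*$ and equality holds for $f=Q$.
\end{lemma}

\begin{proof}
Let $R=Q$ if $k=1$ and $R=W$ if $k=2$. It is known that $R$ minimizes the Sobolev quotient $(\|\nabla_xf\|_{L^2}^2+M_0(f))/\|f\|_{L^\rho}^2$, see \cite{We,Kw} and \cite{Ta}, respectively. At $f(\lambda x,y)$ the quotient equals
\[
\lambda^{-\frac2{\sigma+1}}\big(\lambda^2\|\nabla_xf\|_{L^2}^2+M_0(f)\big)/\|f\|_{L^\rho}^2 .
\]
Minimizing in $\lambda$ shows that $R$ also minimizes $\|\nabla_xf\|_{L^2}^2M_0(f)^\sigma/\|f\|_{L^\rho}^\rho$, and that $M_0(R)=\sigma\|\nabla_xR\|_{L^2}^2$. Testing the equation for $R$ with $R$ then gives $\|R\|_{L^\rho}^\rho=(\sigma+1)\|\nabla_xR\|_{L^2}^2$. So the inequality holds with $M_0(R)$ in place of $M_*$, with equality at $R$.

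By radial symmetry, $M_0(W)=\frac2d\|\nabla W\|_{L^2}^2$. Likewise $\|\partial_yQ\|_{L^2}^2=\frac1n\|\nabla_xQ\|_{L^2}^2=\frac12M(Q)$, so that $M(Q)=2\|Q\|_{L^2}^2$. In both cases $M_0(R)=M_*$.
\end{proof}

The lemma implies
\begin{equation}\label{coer}
2E(f)\ge\big(1-(M(f)/M_*)^\sigma\big)\|\nabla_xf\|_{L^2}^2+\|\nabla_yf\|_{L^2}^2 .
\end{equation}
Together with Proposition \ref{prop:LWP}, this proves the first assertion of Theorem \ref{thm:mass}.

\section{Blow-up in the critical and supercritical cases}\label{sec:blow}

In this section we assume \eqref{range} and \eqref{brange}. In particular,
\begin{equation}\label{betw}
\frac{n-1}2\le\frac1\sigma\le\frac n2 .
\end{equation}

\subsection{The variance inequality}

Let $u_0\in H^1$ be symmetric, with $V(u_0)<\infty$. Fix $b\in(0,1]$ and $\Pi=\Pi_{0,b}$. Let $u$ be the solution of \eqref{reg} with datum $\Pi u_0$, and let $T_b$ be its forward lifespan. By uniqueness, $u(t)$ is symmetric. By Duhamel's formula, its $y$-frequencies stay in a fixed ball. Hence $P$ acts on $u$ as a bounded operator, a fact which we use only qualitatively. Set $w=\Pi u$ and
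\[
N(t)=\|\nabla_xu(t)\|_{L^2}^2,\qquad G(t)=\big\||x|^2|w(t)|^{2\sigma}\big\|_{L^\infty}.
\]
We write $V(t)$, $J(t)$, $\Gamma(t)$ for the values of $V$, $J$, $\Gamma$ at $u(t)$.

\begin{lemma}\label{lem:vir}
Let $0<T<T_b$ and $m\ge M(u_0)$. Then $V$, $\Gamma$ and $G$ are bounded on $[0,T]$, and
\begin{multline*}
V(T)+4(n\sigma-2)\int_0^T(T-t)N\,dt\\
\le V(0)+4J(0)T+4n\sigma E_\Pi(\Pi u_0)T^2+2(2\sigma+1)m\int_0^TG\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\theta(x)=\min\{|x|,R\}$, which commutes with $P$ and $\Pi$. The equation gives
\begin{align*}
\frac d{dt}\|\theta u\|_X^2&=4\im\langle\nabla\theta\cdot\nabla_xu,\theta u\rangle,\\
\frac d{dt}\|\theta Pu\|_{L^2}^2&=4\im\langle\nabla\theta\cdot\nabla_xu,\theta Pu\rangle-2\im\langle\theta^2\nabla_yg(w),\nabla_yw\rangle .
\end{align*}
The first identity bounds $\|\theta u\|_X$ on $[0,T]$ uniformly in $R$. So $V$ is bounded. By \eqref{rad} with $j=n$ and $j=n-1$, Bernstein's inequality in $y$, and \eqref{betw}, so are $\Gamma$ and $G$. We have $|\nabla_yg(w)|\le(2\sigma+1)|w|^{2\sigma}|\nabla_yw|$. Integrating the second identity and letting $R\to\infty$, we get
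\begin{equation}\label{V1}
V(T)\le V(0)+4\int_0^TJ\,dt+2(2\sigma+1)m\int_0^TG\,dt .
\end{equation}

Next we compute $J'$. First, $|x|g(w)\in L^\infty_tL^2$. Indeed, $|x||g(w)|\le G|w|/|x|$. This suffices for $|x|\ge1$ and, by Hardy's inequality, everywhere if $n\ge3$. If $n\le2$, then $w\in L^\infty_tL^{4\sigma+2}$ by Sobolev's inequality in $x$ and Bernstein's inequality in $y$.

Let $F=\Pi g(w)$, and let $u^a,F^a$ be the convolutions of $u,F$ with $\varphi_a$ in $x$. The operator $x\cdot\nabla_x+\frac n2$ is skew-symmetric and commutes with $P$. Hence
\[
\frac d{dt}J(u^a)=2\|\nabla_xu^a\|_{L^2}^2-2\re\langle\nabla_xu^a,xF^a\rangle-n\re\langle u^a,F^a\rangle .
\]
Here $xF^a=\varphi_a*(xF)+(x\varphi_a)*F$. Convolution with $x\varphi_a$ is uniformly bounded from $H^{-1}_xL^2_y$ to $L^2$ and tends strongly to zero. So $xF^a\to xF$ in $L^2$ as $a\to0$, boundedly in $t$. Likewise $xPu^a\to xPu$. We may therefore pass to the limit in the integrated identity. Since $\re\langle\nabla_xw,xg(w)\rangle=-\frac n\rho\|w\|_{L^\rho}^\rho$, the result is
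\[
J'=2N-\frac{n\sigma}{\sigma+1}\|w\|_{L^\rho}^\rho\le2n\sigma E_\Pi(\Pi u_0)-(n\sigma-2)N .
\]
Inserting this into \eqref{V1} proves the lemma.
\end{proof}

\subsection{Negative energy near the threshold}

Let $\sigma=2/n$ and put
\[
E_x(f)=\frac12\|\nabla_xf\|_{L^2}^2-\frac1\rho\|f\|_{L^\rho}^\rho .
\]
Suppose that $f\ne0$ is symmetric and $E_x(f)\le0$. For $c>1$, the function $c\lambda^{n/2}f(\lambda x,y)$ has mass $c^2M(f)$ and energy $\lambda^2E_x(cf)+\frac12c^2\|\nabla_yf\|_{L^2}^2$, which is negative for large $\lambda$. Hence $M(f)\ge M_\sharp$. Applying this to $Q$, and using Lemma \ref{lem:sharp} and \eqref{coer}, we find
\begin{equation}\label{sharpM}
M_\sharp\ge M_*>0,\qquad\text{with }M_\sharp=M_*\text{ if }k=1 .
\end{equation}

For $n=1$ we shall need Proposition \ref{prop:key} with a small $\kappa$. This is provided by a concentration-compactness argument.

\begin{lemma}\label{lem:comp}
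Let $n=1$, $\sigma=2$ and $k\in\{1,2\}$. For every $\kappa>0$ there are $\alpha\in(0,1]$ and $K$ such that each symmetric $f\in H^1$ with $E(f)<0$ and $M(f)\le M_\sharp+\alpha$ is of type $(\kappa,K)$.
\end{lemma}

\begin{proof}
Let $\mathcal E=H^1(\R^2)$ if $k=1$. If $k=2$, let $\mathcal E$ be the space of functions in $\dot H^1(\R^3)$ which satisfy \eqref{equi}. Evenness in $x$ is not required. We claim that
\begin{equation}\label{GNs}
\tfrac13\|f\|_{L^6}^6\le(M_0(f)/M_\sharp)^2\|\partial_xf\|_{L^2}^2,\qquad f\in\mathcal E .
\end{equation}
Let first $0\ne f\in\mathcal E\cap H^1$ with $E_x(f)\le0$. Choose a hyperplane $\{x=x_0\}$ which bisects the mass. On one side of it, the contribution to $E_x(f)$ is nonpositive. Reflecting that side and translating, we get a symmetric function with the same mass and $E_x\le0$. So $M(f)\ge M_\sharp$. By homogeneity, \eqref{GNs} follows on $\mathcal E\cap H^1$ with $M$ in place of $M_0$. For $k=2$, apply this to $f(x,\lambda y)$, let $\lambda\to\infty$, and use density. The claim is proved.

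Suppose that the lemma fails for some $\kappa$. Then there are symmetric $f_j$ with $E_x(f_j)<0$ and $M(f_j)\le M_\sharp+1/j$ which are not of type $(\kappa,j)$. These properties are invariant under $L^2$-dilations in $x$, so we may assume that $\|\partial_xf_j\|_{L^2}=1$. Then $\|f_j\|_{L^6}^6\ge3$, and \eqref{GNs} gives $M_0(f_j)\to M_\sharp$. In particular, $\|f_j\|_{L^2}\to0$ if $k=2$.

A bounded sequence in $H^1(\R^2)$ which does not tend to zero in $L^6$ has a nonzero weak limit point after translations \cite{Li}. The same holds in $\dot H^1(\R^3)$ after translations and dilations \cite{Ge}. Along a subsequence we thus have
\[
\phi_j=\lambda_j^{1/2}f_j(x_j+\lambda_jx,\,y_j+\lambda_jy)\rightharpoonup\phi\ne0,
\]
with convergence almost everywhere, where $\lambda_j=1$ if $k=1$. If $k=2$, then $|y_j|/\lambda_j$ is bounded. Otherwise, rotations in $y$ would produce arbitrarily many disjoint balls, each carrying a fixed amount of $\int|f_j|^6$. So we may take $y_j=0$ in this case, and then $\phi_j,\phi\in\mathcal E$.

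Put $\omega=M_0(\phi)/M_\sharp$ and $\tau=\|\partial_x\phi\|_{L^2}^2$. Both lie in $(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|\phi_j\|_{L^6}^6=\|\phi\|_{L^6}^6+\|\phi_j-\phi\|_{L^6}^6+o(1)$. Applying \eqref{GNs} to $\phi$ and to $\phi_j-\phi$, we obtain
\[
1\le\omega^2\tau+(1-\omega)^2(1-\tau).
\]
Hence $\omega=\tau=1$, and $\phi_j\to\phi$ strongly in $\mathcal E$. Since $\phi_j$ is even about $x=-x_j/\lambda_j$ and has a nonzero limit in $L^6$, the sequence $x_j/\lambda_j$ is bounded. So we may also take $x_j=0$.

Define $U_jv=\lambda_j^{d/2}v(\lambda_jx,y_j+\lambda_jy)$. These maps are unitary on $L^2$ and commute with $x\partial_x$. The sequence $U_jP^{1/2}f_j$ converges in $L^2$: for $k=1$ it equals $P^{1/2}\phi_j$, and for $k=2$ its distance from $|\nabla_y|\phi_j$ is at most $\|f_j\|_{L^2}$. Choose $v\in C_c^\infty$ within $\kappa/2$ of the limit. Taking $v_1=U_j^{-1}v$ shows that $f_j$ is of type $(\kappa,\|x\partial_xv\|_{L^2})$ for large $j$. This is a contradiction.
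\end{proof}

\subsection{Proof of blow-up}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
By \eqref{lsc}, it suffices to bound $T_b$ uniformly for small $b$. For such $b$ we have $E_\Pi(\Pi u_0)\le\frac12E(u_0)<0$. Moreover, $V(0)\le V(u_0)$ and $|J(0)|\le V(u_0)^{1/2}\|\nabla u_0\|_{L^2}$. Let $m=M(u_0)$ if $n\ge2$, and $m=M_\sharp+1$ if $n=1$. Below, $T<T_b$ is arbitrary. The constants $c,C>0$ and the implicit constants may depend on $u_0$, but not on $b$ or $T$.

Lemma \ref{lem:vir} gives
\begin{equation}\label{A}
V(T)+cT^2+4(n\sigma-2)\int_0^T(T-t)N\,dt\le C(1+T)+2(2\sigma+1)m\int_0^TG\,dt .
\end{equation}
The forcing term $h=-\Pi g(w)$ satisfies $\||x|^2h\|_X\le(2\sigma+1)\sqrt m\,G$. If each $u(t)$ is of type $(\kappa,K)$, then Proposition \ref{prop:key} and \eqref{A} yield
\begin{equation}\label{B}
\int_0^T\Gamma^4\,dt\le C_1\kappa^2m\int_0^TG\,dt+C_{\kappa,K}(1+T),
\end{equation}
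where $C_1$ depends only on $n$ and $\sigma$. All these integrals are finite by Lemma \ref{lem:vir}. Also, $\Gamma(w)\le\Gamma(u)$, so that Lemma \ref{lem:point} gives
\begin{equation}\label{C}
|x|^{n/2}|w|\le C_2\Gamma
\end{equation}
with an absolute constant $C_2$.

Case 1 ($\sigma=2/n$, $n\ge2$): Take $(\kappa,K)=(\sqrt m,0)$. By \eqref{C}, $G\lesssim\Gamma^{4/n}$. Young's inequality and \eqref{B} imply $\int_0^T\Gamma^4\,dt\lesssim1+T$, and hence $\int_0^TG\,dt\lesssim1+T$. Now \eqref{A} gives $T^2\lesssim1+T$, which bounds $T$.

Case 2 ($\sigma=2$, $n=1$): Here $G\le C_2^4\Gamma^4$. Fix $\kappa$ such that $C_1C_2^4\kappa^2m=\frac12$, and take $\alpha$ and $K$ from Lemma \ref{lem:comp}. These numbers do not depend on $u_0$. We have $E(u(t))\le E_\Pi(u(t))<0$ and $M(u(t))\le M_\sharp+\alpha$. So $u(t)$ is of type $(\kappa,K)$ for all $t$. The first term on the right of \eqref{B} can then be absorbed, and we conclude as in Case 1.

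Case 3 ($2/n<\sigma<2$): Now $k=1$ and $n\ge2$. Put $\Theta=1+N+\Gamma^4$ and $r=|x|$. Bernstein's inequality gives $|w_\mu(x,y)|^2\lesssim\mu\|u_\mu(x,\cdot)\|_{L^2_y}^2$, and we have $\|u_\mu\|_{L^2}\lesssim\mu^{-1}$. We estimate $\|u_\mu(x,\cdot)\|_{L^2_y}$ in three ways. The first is \eqref{rad} with $j=n-\frac32$, combined with Hardy's inequality $\||x|^{-1/2}f\|_{L^2}^2\lesssim\|f\|_{L^2}\|\nabla_xf\|_{L^2}$. The second is \eqref{rad} with $j=n-1$. The third is the definition of $\Gamma$. Together they give
\[
r^{n-1}|w_\mu|^2\lesssim\Theta^{1/2}\min\big\{(r\mu\Theta^{1/2})^{1/2},\,1,\,(r\mu)^{-1}\big\}.
\]
Summing the square roots in $\mu$, we get $r^{(n-1)/2}|w|\lesssim\Theta^{1/4}\log(1+\Theta)$. By \eqref{C} and \eqref{betw}, $r^{1/\sigma}|w|$ obeys the same bound. Thus $G\lesssim\Theta^\beta$ for a fixed $\beta\in(\frac\sigma2,1)$.

We add \eqref{A} and \eqref{B}, with $(\kappa,K)=(\sqrt m,0)$, and absorb the term $\Gamma^{4\beta}$ by Young's inequality. This yields
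\[
T^2+\int_0^T(T-t)N\,dt\lesssim1+T+\int_0^TN^\beta\,dt .
\]
Let $S<T_b$ and $j=\beta/(1-\beta)$, so that $j=(j+1)\beta$. Multiplying by $(S-T)^{j-1}$ and integrating over $0<T<S$, we obtain
\[
S^{j+2}+\int_0^S(S-t)^{j+1}N\,dt\lesssim S^j+S^{j+1}+\int_0^S\big((S-t)^{j+1}N\big)^\beta\,dt .
\]
By Young's inequality, $S^{j+2}\lesssim S^j+S^{j+1}+S$. This bounds $S$, and hence $T_b$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:power} and \ref{thm:mass}]
If $n\ge2$, any sufficiently large multiple of a nonzero symmetric function in $C_c^\infty(\R^d)$ satisfies the hypotheses of Theorem \ref{thm:blow}.

At the critical power, for any $n\ge1$, the definition of $M_\sharp$ and density provide symmetric functions in $C_c^\infty(\R^d)$ with negative energy and with mass arbitrarily close to $M_\sharp$. They blow up in finite time by Theorem \ref{thm:blow}. This completes the proof of Theorem \ref{thm:power} (ii). By \eqref{sharpM}, it also proves the second assertion of Theorem \ref{thm:mass}.
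\end{proof}

\end{document}
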